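\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\BUs}{BU\langle 6\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The $TMF_0(3)$--cohomology of $BString$]{A Short Computation of the Completed $TMF_0(3)$--Cohomology of $BString$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N34; Secondary 55R40, 55P20}

\begin{abstract}
We give a short proof of the theorem of Laures and Olbermann that the completed $TMF_0(3)$--cohomology of $BString$ is a power series ring on the Pontryagin classes and one multiplicative class. That this class is a generator is read off from the bottom cell of $BU\langle 6\rangle$. No earlier computation of the cohomology of $BString$ is used.
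\end{abstract}

\maketitle

\section{Introduction and statement of results}
Anderson, Brown and Peterson \cite{ABP} split the spin bordism spectrum at the prime 2 by means of $KO$--characteristic classes. One hopes for a similar splitting of string bordism in which a connective form of $TMF_0(3)$ appears \cite[Section 7]{MR}; see \cite{T} for recent progress. This leads to the problem of finding the $TMF_0(3)$--characteristic classes of string bundles.

For the complex orientable theory $TMF_1(3)$, Laures \cite{L} constructed Pontryagin classes $p_i$ and computed the cohomology of $BSpin$ and, after $K(2)$--localization at 2, of $BString$. His work rests on the Morava $K$--theory calculations of \cite{KL,KLW}. The theory $TMF_0(3)$ is the homotopy fixed point spectrum of an involution on $TMF_1(3)$ and is not complex orientable. For this theory Laures and Olbermann \cite{LO} proved the two theorems below, of which the second is their main result. Kitchloo, Lorman and Wilson \cite{KLoW} later gave a base change formula for the related theory $ER(2)$, which needs no completion but does not name generators.

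\begin{thm}\label{spin}
The classes $v_2^{6i}p_i$ have unique lifts $\pi_i\in TMF_0(3)^{-32i}BSpin$, and
$$TMF_0(3)^*BSpin\cong TMF_0(3)^*\ps{\pi_1,\pi_2,\ldots}.$$
\end{thm}

\begin{thm}\label{main}
String bundles $\xi$ over spaces $X$ have a natural stable characteristic class $r(\xi)\in TMF_0(3)^0X$ such that:
\begin{enumerate}
\item $r(\xi\oplus\eta)=r(\xi)\,r(\eta)$.
\item Put $\widehat{TMF_0(3)}=(L_{K(2)}TMF_1(3))^{h\Z/2}$ and let $\tilde r=r-1$ be the reduced universal class. There is an isomorphism of algebras
$$\widehat{TMF_0(3)}^*\ps{\tilde r,\pi_1,\pi_2,\ldots}\lra \widehat{TMF_0(3)}^*BString$$
which takes each variable to the corresponding class.
\item If $\lambda$ is the elliptic character and the $z_i$ are the formal Chern roots of $\xi\otimes\CC$, then
$$ch(\lambda(r(\xi)))=\prod_i\frac{\Phi(\tau,z_i-\omega)}{\Phi(\tau,-\omega)},$$
where $\omega=2\pi i/3$, $q=e^{2\pi i\tau}$ and
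\begin{align*}
\Phi(\tau,z)&=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}\\
&=z\exp\Bigl(-\sum_{k\ge1}\frac{2}{(2k)!}G_{2k}(\tau)z^{2k}\Bigr).
\end{align*}
\end{enumerate}
\end{thm}

The purpose of this note is a simpler proof. We keep the class of \cite{LO}: it is pulled back from the ratio $r_U$ of two orientations of $\BUs$--bundles. The main difficulty is to show that it is a generator. In \cite{LO} this takes an expansion of a cubical structure in three variables, a calculation in the Hopf ring of $BP\langle1\rangle$, the exact sequence of Hopf algebras of \cite{KLW}, and the theorem of \cite{L} on $BString$.

We use none of these. Because the Weierstrass $\sigma$--function is odd, one sees at once that $r_U-1$ is nonzero in the Morava $K$--theory of the bottom cell $S^6$. Its restriction to $K(\Z,3)$ therefore has skeletal filtration exactly 6. Decomposable classes have filtration at least 8, so this restriction is a generator. Reduced classes on $BString$ also have filtration at least 8, so no generator extends to $BString$. These two facts determine the Morava $K$--theory of $BString$ from that of $BSpin$.

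The passage to $TMF_0(3)$ is shorter as well. We realize the substitution of power series by a single equivariant map of spectra and take homotopy fixed points. This replaces the equivariant Whitehead tower and the comparisons of Borel spectral sequences in \cite{LO}.

Apart from standard homotopy theory, we quote results on the coefficients of $TMF_1(3)$ (Theorem \ref{coeff}), on $BSpin$ (Theorem \ref{laures}), on $\BUs$ (its integral homology and Theorem \ref{ahs}) and on $K(\Z,3)$ (Theorem \ref{rw}). The proof in \cite{LO} also needs each of these inputs in some form.

Section \ref{secreal} contains the descent argument and the proof of Theorem \ref{spin}. Section \ref{secdiff} studies $r_U$ on the bottom cell and on $K(\Z,3)$. Theorem \ref{main} is proved in Section \ref{secstring}.

\section{Real modules and Pontryagin classes}\label{secreal}
In this section we show that power series generators which come from $BU$ or $\BUs$ descend to $TMF_0(3)$, and we apply this to the Pontryagin classes.

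Write $E=TMF_1(3)$. By \cite{MR} we have
$$E_*=\Z[\tfrac13,a_1,a_3,\Delta^{-1}],\qquad |a_i|=2i,\qquad \Delta=a_3^3(a_1^3-27a_3).$$
The associated curve is $y^2+a_1xy+a_3y=x^3$, with $(0,0)$ as its point of order 3. We orient $E$ by the coordinate $t=-x/y$ and, as in \cite{L,LO}, take $v_2=a_3$. A bar denotes the effect of negation on the curve. Thus $\bar x=x$, $y+\bar y=-a_1x-a_3$ and $y\bar y=-x^3$. With $u=1/x$ this gives
\begin{equation}\label{tbar}
t\bar t=-u,\qquad t+\bar t=-a_1u-a_3u^2,\qquad -t/\bar t=1-a_1t+a_3/y.
\end{equation}

The quotient $K=E/(2,a_1)$ is a form of Morava $K(2)$--theory with $K_*=\F_2[a_3^{\pm1}]$. We give it a homotopy associative $E$--algebra structure \cite{St}. The localization $\widehat E=L_{K(2)}E$ is the homotopy limit of the modules $E/(2^n,a_1^n)$; see \cite[Proposition 7.10]{HS}. All power series rings are graded: an element is a possibly infinite sum of terms of one degree.

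The group $G=\Z/2$ acts on the $E_\infty$--ring $E$ by negating the point of order 3. We work with spaces and spectra with $G$--action in the Borel sense, so an equivariant map is an equivalence if its underlying map is one. A \emph{Real module} is an $E$--module in spectra with $G$--action. An example is $E[Z]=E\wedge Z_+$ for a $G$--space $Z$. Let $\rho$ be the representation of $G$ on $\CC$ by conjugation, and put $\pi_V^GN=\pi_0(\Sigma^{-V}N)^{hG}$.

\begin{thm}[\cite{HM,MM}]\label{coeff}\leavevmode
\begin{enumerate}
\item $E^{hG}\simeq TMF_0(3)$, and the Tate spectrum $E^{tG}$ vanishes.
\item For all $n\in\Z$ we have $\pi^G_{n\rho-1}E=0$, and the forgetful map $\pi^G_{n\rho}E\to\pi_{2n}E$ is bijective.
\item The Real modules $\Sigma^{8\rho}E$ and $\Sigma^{16}E$ are equivalent.
\end{enumerate}
\end{thm}

Part (1) holds because $TMF_0(3)\to E$ is a faithful Galois extension \cite[Section 7]{MM}; see \cite[Proposition 6.3.3]{Ro}. Parts (2) and (3) are in \cite[Sections 4 and 6]{HM} and go back to the calculation of $\pi_*TMF_0(3)$ in \cite{MR}.

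Call a Real module \emph{free} if it is equivalent to a wedge of modules $\Sigma^{n\rho}E$. Smash products over $E$ of free modules are free, and $\Sigma^{16n}E$ is free by (3).

\begin{lemma}\label{maps}
Let $N$ and $N'$ be free. Every $E_*$--linear map $\pi_*N\to\pi_*N'$ of degree zero is induced by a map of Real modules, which is unique up to equivariant homotopy.
\end{lemma}
\begin{proof}
We may assume $N=\Sigma^{n\rho}E$. The Tate spectrum of a Real module is a module over $E^{tG}=0$. So homotopy fixed points of Real modules agree with homotopy orbits and commute with wedges. Hence we may also assume $N'=\Sigma^{m\rho}E$, and this case is Theorem \ref{coeff}(2).
\end{proof}

Let $G$ act on $BU$ by conjugation and trivially on $BO$ and its covers. The spaces $BString$ and $\BUs$ are the 5--connected covers of $BO$ and $BU$. Since such covers are functorial, $\BUs$ inherits an action for which the Whitney sum and the complexification $c\colon BString\to\BUs$ are equivariant, and $c$ is equivariantly an $H$--map. The next lemma is a version of an argument of Kitchloo and Wilson \cite{KW}, which is also used in \cite[Section 4]{LO}.

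\begin{lemma}\label{free}
The Real modules $E[BU]$ and $E[\BUs]$ are free.
\end{lemma}
\begin{proof}
If $E[\CP^{n-1}]$ is free, then $\pi^G_{n\rho-1}E[\CP^{n-1}]=0$ and the cofibre sequence
$$E[\CP^{n-1}]\lra E[\CP^n]\lra\Sigma^{n\rho}E$$
splits. By induction it splits for all $n$. Smashing the sections gives, for each product $P$ of projective spaces of total complex dimension $n$, a class $[P]_E\in\pi^G_{n\rho}E[P]$ which projects to $1$ on the top cell.

Let $(Z,k)$ be $(BU,1)$ or $(\BUs,3)$. The integral homology of $Z$ is free abelian and even, and it is generated as a ring by the image of the map
$$\textstyle\prod_i(1-L_i)\colon(\CP^\infty)^k\lra Z$$
\cite[Theorem 2.29 and Section 4]{AHS}. This map is equivariant. For $k=3$ the reason is that the equivariant map to $BU$ factors through the 5--connected space $(\CP^\infty)^{\wedge3}$. Hence $H_*Z$ has a homogeneous basis consisting of integral combinations of classes $g_*[P]$ with $g\colon P\to Z$ equivariant. The same combinations of the classes $g_*[P]_E$ define a map from a free module to $E[Z]$. It is an equivalence by the Atiyah--Hirzebruch spectral sequence.
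\end{proof}

In particular, if $Z$ is a finite product of copies of these spaces, every class in $E^{16n}Z$ has a unique \emph{equivariant lift} $E[Z]\to\Sigma^{16n}E$. Given an equivariant map $X\to Z$ from a space with trivial action, the lift pulls back to a class in $TMF_0(3)^{16n}X$.

\begin{prop}\label{descent}
Let $Z$ be $BU$ or $\BUs$, and let $X\to Z$ be an equivariant map from a space with trivial action. Let $f_1,f_2,\ldots\in E^*Z$ be reduced classes of degrees divisible by 16, almost all of which vanish on any given finite subcomplex. Use the same names for the classes on $X$ defined by them and by their equivariant lifts.
\begin{enumerate}
\item If $E^*X=E^*\ps{f_1,f_2,\ldots}$, then $(E^{hG})^*X=(E^{hG})^*\ps{f_1,f_2,\ldots}$.
\item If $K^*X=K^*\ps{f_1,f_2,\ldots}$, then $(\widehat E^{hG})^*X=(\widehat E^{hG})^*\ps{f_1,f_2,\ldots}$.
\end{enumerate}
\end{prop}
\begin{proof}
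Let $W=\bigvee_\mu\Sigma^{|\mu|}E$ be the free module with one generator $e_\mu$ for each formal monomial $\mu$ in the $f_i$, where $|\mu|$ is the cohomological degree. Consider
$$E_*Z\lra\pi_*W,\qquad b\longmapsto\sum_\mu\langle\mu,b\rangle\,e_\mu .$$
The sum is finite, since $b$ comes from a finite subcomplex on which all $f_i$ are nilpotent and almost all are zero. By Lemmas \ref{maps} and \ref{free} this homomorphism is induced by a map of Real modules $\psi\colon E[Z]\to W$. By uniqueness, the components of $\psi$ are the equivariant lifts of the monomials.

In the same way $e_\mu\mapsto\sum_{\mu'\mu''=\mu}e_{\mu'}\otimes e_{\mu''}$ defines a comultiplication $W\to W\wedge_EW$. The map $\psi$ carries the diagonal of $Z$ to this comultiplication. This holds on homotopy groups by the definition of the cup product, and hence equivariantly by Lemma \ref{maps}.

For $R=E$ or $\widehat E$, the composite $E[X]\to E[Z]\to W$ induces an equivariant map of function spectra
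\begin{equation}\label{subst}
\prod_\mu\Sigma^{-|\mu|}R=F_E(W,R)\lra F(X_+,R).
\end{equation}
Taking homotopy fixed points, we get a map of algebras
$$(R^{hG})^*\ps{f_1,f_2,\ldots}\lra(R^{hG})^*X$$
which takes each variable to the corresponding class. It is an isomorphism as soon as \eqref{subst} is an equivalence of underlying spectra.

In case (1) this is the hypothesis. In case (2) let $Q$ be the cofibre of $E[X]\to W$. The hypothesis says that $F_E(Q,K)=0$. Each $E/(2^n,a_1^n)$ is built from finitely many suspensions of $K$ by cofibre sequences. Passing to the limit gives $F_E(Q,\widehat E)=0$, as required.
\end{proof}

We turn to the Pontryagin classes. Over the classifying space of a maximal torus of $Spin(2m)$ the universal bundle is a sum of $m$ complex line bundles. Let $t_j$ be their $E$--Euler classes and put $u_j=-t_j\bar t_j$.

\begin{thm}[{\cite[Theorem 1.2]{L}}]\label{laures}
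There are unique classes $p_i\in E^{4i}BSpin$ which restrict, for every $m$, to the elementary symmetric functions $e_i(u_1,\ldots,u_m)$. Moreover, $E^*BSpin=E^*\ps{p_1,p_2,\ldots}$.
\end{thm}

The sequence $(2,a_1)$ is regular on this ring, so that also
\begin{equation}\label{Kspin}
K^*BSpin=K^*\ps{p_1,p_2,\ldots}.
\end{equation}

\begin{lemma}\label{P}
The class $p_i$ is the pullback under complexification of a class $P_i\in E^{4i}BU$ which vanishes on the $(4i-1)$--skeleton.
\end{lemma}
\begin{proof}
By \eqref{tbar} the total $E$--Chern class of the complexification restricts on a maximal torus to
$$\prod_j(1+st_j)(1+s\bar t_j)=\prod_j\bigl(1-s(a_1u_j+a_3u_j^2)-s^2u_j\bigr).$$
So $c_{2i}$ restricts to $(-1)^ie_i$ plus a symmetric function, independent of $m$, whose terms have degree greater than $i$ in the $u_j$. Give $c_{2i}$ and $e_i$ the weight $i$. The resulting map $E^*\ps{c_2,c_4,\ldots}\to E^*\ps{e_1,e_2,\ldots}$ is bijective on the quotients of the weight filtrations, and hence is a filtered isomorphism. Let $P_i$ be the preimage of $e_i$. It pulls back to $p_i$ by Theorem \ref{laures}. Its terms have weight at least $i$, and so skeletal filtration at least $4i$.
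\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Apply Proposition \ref{descent}(1) to $BSpin\to BU$ and the classes $a_3^{6i}P_i\in E^{-32i}BU$. This gives the $\pi_i$ and the isomorphism. In degrees divisible by 16 the forgetful map from $TMF_0(3)^*\ps{\pi_1,\pi_2,\ldots}$ to $E^*\ps{\pi_1,\pi_2,\ldots}$ is bijective by Lemma \ref{maps}. Hence the lifts are unique.
\end{proof}

\section{The difference class and the bottom cell}\label{secdiff}
In this section we recall the difference class of \cite{LO} and show that its restriction to $K(\Z,3)$ is a generator.

Let $z$ be the logarithm of the formal group of $E$. Over $E_*\otimes\Q$ we have expansions
$$t=z+\cdots,\qquad x=\wp(z)-a_1^2/12=z^{-2}+\cdots,\qquad y=-z^{-3}+\cdots,$$
and $\bar t(z)=t(-z)$. The Weierstrass function $\sigma(z)=z+\cdots$ is the odd series with $(\log\sigma)''=-\wp$. Let $ch\colon E^*X\to H^*(X;E^*\otimes\Q)$ be the Chern--Dold character. For a complex bundle with Chern roots $z_i$, it sends the Thom class $U_t$ of our complex orientation to $\prod t(z_i)/z_i$ times the ordinary Thom class.

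\begin{thm}[{\cite[Corollary 2.50, Theorem 2.53 and Section 2.6]{AHS}}]\label{ahs}
There is a Thom class $U_\sigma\in E^0MU\langle6\rangle$ whose character is $\prod\sigma(z_i)/z_i$ times the ordinary Thom class.
\end{thm}

This is the $\sigma$--orientation. It is constructed in \cite{AHS} for 2--periodic elliptic spectra such as $\bigvee_k\Sigma^{2k}E$. Since its character is homogeneous, we may take its component in $E$.

Define the difference class $r_U\in E^0\BUs$ by $U_\sigma=r_UU_t$. Then
\begin{equation}\label{char}
ch(r_U)=\prod_i\frac{\sigma(z_i)}{t(z_i)}.
\end{equation}
The character is injective on $\BUs\times\BUs$, whose homology is free and even. So $r_U$ is multiplicative: the Whitney sum pulls it back to $r_U\times r_U$.

\begin{lemma}\label{cell}
The restriction of $r_U-1$ to the bottom cell $S^6\to\BUs$ is nonzero in $\tilde K^0S^6=K_6$.
\end{lemma}
\begin{proof}
By Bott's theorem, the Chern character $\sum z_i^3/6$ of a generator of $\pi_6BU$ generates $H^6(S^6;\Z)$. Let $\gamma$ be the coefficient of $z^3$ in $\log(t/z)$. The series $\log(\sigma/z)$ is even, so by \eqref{char} the restriction of $r_U-1$ is $\pm6\gamma\in E_6$. Twice the odd part of $\log(t/z)$ is $\log(-t/\bar t)$. If we set $a_1=0$, then \eqref{tbar} gives
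$$\log(-t/\bar t)=\log(1+a_3/y)=-a_3z^3+\cdots.$$
Thus $6\gamma=-3a_3$ in the torsion free ring $E_*/a_1$, and this is nonzero modulo 2.
\end{proof}

Up to sign, $6\gamma$ is the coefficient of the cubical structure which is found by direct expansion in \cite[Appendix B]{LO}.

Complexification is multiplication by 2 on $\pi_4$, so there is a map of fibrations of infinite loop spaces
\begin{equation}\label{fib}
\vcenter{\xymatrix{
K(\Z,3)\ar[r]^-i\ar[d]_2&BString\ar[r]^-p\ar[d]^c&BSpin\ar[d]\\
K(\Z,3)\ar[r]^-j&\BUs\ar[r]&BSU.}}
\end{equation}
Put $w=j^*r_U$ and $r=c^*r_U$. Both classes are multiplicative, and therefore
\begin{equation}\label{square}
i^*r=w^2.
\end{equation}

\begin{thm}[{\cite[Section 12]{RW}, \cite[Appendix]{JW}}]\label{rw}
$K^*K(\Z,3)=K^*\ps{g}$ for a reduced class $g$ of even degree.
\end{thm}

The statement does not depend on the chosen form of $K(2)$; see \cite[Remark 3.1]{L} or \cite[Theorem 2.4.10]{HL}.

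\begin{prop}\label{gen}\leavevmode
\begin{enumerate}
\item $K^*K(\Z,3)=K^*\ps{w-1}$.
\item For every $f\in K^0BString$ the series $i^*f\in\F_2\ps{w-1}$ has no linear term.
\end{enumerate}
\end{prop}
\begin{proof}
The base point component of $\Omega^\infty K$ is 5--connected with $\pi_6=\F_2$. For connected $X$, pulling back its fundamental class defines a natural homomorphism
$$\ell\colon\tilde K^0X\lra H^6(X;\F_2),$$
which is bijective for $X=S^6$. By Lemma \ref{cell}, $\ell(r_U-1)$ is the only nonzero element of $H^6(\BUs;\F_2)$.

In the lower fibration of \eqref{fib} the fundamental class $\iota\in H^3(K(\Z,3);\F_2)$ is transgressive. So is $\iota^2=Sq^3\iota$, and it transgresses to zero because $H^7(BSU;\F_2)=0$. Hence the nonzero class $\iota^2$ lies in the image of $j^*$, and
$$\ell(w-1)=\iota^2\ne0.$$

The class $g$ has even degree, so it vanishes on the 3--skeleton $S^3$. Multiples of $g^2$ therefore vanish on the 7--skeleton, and those of degree zero are killed by $\ell$. It follows that $w-1$, as a series in $g$, has a nonzero linear coefficient. This coefficient is a unit in the graded field $K^*$, which proves (1).

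For (2) we may assume that $f$ is reduced. If $\epsilon\in\F_2$ is the linear coefficient of $i^*f$, then $\epsilon\iota^2=\ell(i^*f)=i^*\ell(f)$. This is zero because $BString$ is 7--connected.
\end{proof}

For an interpretation of the map $j$ in terms of Weil pairings, which we do not need, see Ando and Strickland \cite{AS}.

\section{The cohomology of $BString$}\label{secstring}
In this section we deduce the Morava $K$--theory of $BString$ from Proposition \ref{gen} and prove the main theorem. The former was first determined, by other methods, in \cite{KL,KLW}. We regard $K_*K(\Z,3)$ as a ring of functions on the 2--adic integers $\Z_2$, as in \cite{We}, and study $K_*BString$ one point at a time. The flatness which makes this possible goes back to \cite{RW}. It was applied to twisted Morava $K$--theory by Sati and Westerland \cite{SW}, following Khorami \cite{Kh}.

Let $C(T,N)$ denote the locally constant functions from $T$ to $N$. By Mahler's theorem the binomial coefficients $k\mapsto\binom kn$, $n\ge0$, form a basis of $C(\Z_2,\F_2)$. If $X$ is connected and $f\in E^0X$ restricts to 1 on a point, then the cap product with $f-1$ is locally nilpotent on $K_*X$. Hence
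\begin{equation}\label{mahler}
f^k\cap m=\sum_{n\ge0}\binom kn\,(f-1)^n\cap m
\end{equation}
makes sense for all $k\in\Z_2$ and is locally constant in $k$. Identities between such expressions extend by density from natural exponents to 2--adic ones. Cap products with classes in $E^0$ are induced by $E$--module endomorphisms of $E[X]$. They are therefore compatible with the K\"unneth isomorphism for $K$, although $K$ is not commutative.

\begin{thm}\label{Kstring}
$K^*BString=(K^*BSpin)\ps{r-1}$.
\end{thm}
\begin{proof}
Put $A=K_*K(\Z,3)$, $M=K_*BString$ and $N=K_*BSpin$. The Pontryagin ring $A$ acts on $M$ through $i_*$. To $a\in A$ we assign the function $a(k)=\langle w^k,a\rangle$. By \eqref{mahler} and the dual of Proposition \ref{gen}(1), this identifies $A$ with $C(\Z_2,K_*)$. It is an isomorphism of rings because $w$ is multiplicative.

The maximal ideals of $A_0=C(\Z_2,\F_2)$ are the ideals $I_k$ of functions vanishing at a point $k\in\Z_2$. Every element of $A_0$ is idempotent, so reduction modulo $I_k$ coincides with localization at $I_k$. These reductions are therefore exact, and together they detect isomorphisms. We compute them for $M$.

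\emph{The point $0$.} The upper row of \eqref{fib} is a principal fibration and has a bar spectral sequence $\Tor^A(K_*,M)\Rightarrow N$. The module $K_*=A/I_0A$ is flat. So $p_*$ induces an isomorphism $M/I_0M\cong N$.

\emph{Even points.} Since $r$ is multiplicative, \eqref{square} gives
\begin{equation}\label{shift}
r^k\cap(am)=(w^{2k}\cap a)(r^k\cap m),\qquad (w^{2k}\cap a)(l)=a(l+2k).
\end{equation}
Thus the automorphism $r^k\cap-$ of $M$ carries $I_{2k}M$ onto $I_0M$. So $m\mapsto p_*(r^k\cap m)$ induces an isomorphism $M/I_{2k}M\cong N$.

\emph{Odd points.} Let $e\in A_0$ be the function $e(k)=\binom k1=k\bmod2$. Pairing with $e$ extracts the linear coefficient of a series in $w-1$. By Proposition \ref{gen}(2) the class $i_*e$ pairs to zero with all of $K^0BString=\Hom(M_0,\F_2)$, so it vanishes. Hence $eM=0$, and $M/I_kM=0$ for odd $k$.

Now consider
$$\Theta\colon M\lra C(2\Z_2,N),\qquad \Theta(m)(2k)=p_*(r^k\cap m).$$
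It is $A_0$--linear by \eqref{shift}, since $p_*(am)=a(0)p_*m$. The reductions of the target are $N$ at even points and $0$ at odd points. By the three cases above $\Theta$ is bijective modulo every $I_k$, and so it is bijective. Expanding in binomial coefficients with \eqref{mahler}, we find that
$$M\lra\bigoplus_{n\ge0}N,\qquad m\longmapsto\bigl(p_*((r-1)^n\cap m)\bigr)_{n}$$
is an isomorphism. Its $K_*$--dual is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pull back the equivariant lift of $r_U$ along $c$. This gives a class in $TMF_0(3)^0BString$ which lifts $r$ and which we again call $r$. Define $r(\xi)$ as its pullback along the stable classifying map of $\xi$.

Equivariant lifts on $\BUs\times\BUs$ are unique, so the lift of $r_U$ is multiplicative. Since $c$ is equivariantly an $H$--map, (1) follows.

For (2), take the classes $r_U-1$ and $a_3^{6i}P_i$, $i\geq 1$, on $\BUs$. By Theorem \ref{Kstring}, \eqref{Kspin} and Lemma \ref{P}, their pullbacks are power series generators of $K^*BString$. So Proposition \ref{descent}(2) applies to $c$ and gives the isomorphism.

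It remains to compute the character. The map $\lambda$ factors through $E$. On $E_*$ it is the $q$--expansion at $\infty$, that is, evaluation at the curve $\CC/2\pi i(\Z+\Z\tau)$ with the differential $dz$ and the point $\omega$. By naturality of the Chern--Dold character, $ch(\lambda(r(\xi)))$ is the value of \eqref{char} for this curve and the bundle $\xi\otimes\CC$.

For this curve $x(z)=\wp(z)-\wp(\omega)$, because $x$ vanishes at the point of order 3. Moreover $\sigma(z)=e^{G_2(\tau)z^2}\Phi(z)$, where $\Phi(z)=\Phi(\tau,z)$. A string bundle has $\sum z_i^2=0$, so we may replace $\sigma$ by $\Phi$ in \eqref{char}. The classical identity
$$\wp(z)-\wp(\omega)=-\frac{\sigma(z+\omega)\,\sigma(z-\omega)}{\sigma(z)^2\,\sigma(\omega)^2}$$
also holds with $\Phi$ in place of $\sigma$, since the exponential factors cancel. A zero root of $\xi\otimes\CC$ contributes 1 to both sides of (3), and the other roots come in pairs $\pm z$. By \eqref{tbar} such a pair contributes
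$$\frac{\Phi(z)\Phi(-z)}{t(z)\,t(-z)}=\Phi(z)^2\,x(z)=\frac{\Phi(z-\omega)}{\Phi(-\omega)}\cdot\frac{\Phi(-z-\omega)}{\Phi(-\omega)}.$$
This proves (3).
\end{proof}

\begin{remark}
We have only inverted the prime 3, whereas \cite{LO} works 2--locally; the classes of that paper are the localizations of ours. It also allows $a_3$ to be inverted in place of $\Delta$. The proof of Theorem \ref{main} is the same for that variant. The spectra $K$ and $\widehat E$ do not change, the properties of the involution in Theorem \ref{coeff} still hold \cite{HM}, and Theorem \ref{ahs} is proved in \cite{AHS} for generalized elliptic curves.
\end{remark}

\end{document}
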